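\documentclass{amsbook}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\Hh}{\mathfrak{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\cc}{\mathsf{c}}

\begin{document}
\frontmatter

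\title{Weak Dilations of Completely Positive Semigroups:
From Liberation to a Question of Shalit and Skeide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L57; Secondary 46L07, 46L08}
\keywords{Dilation, strong dilation, completely positive semigroup,
Sauvageot product, moment kernel}

\begin{abstract}
A dilation exhibits a semigroup of completely positive maps as a corner
of a semigroup of endomorphisms. It is called strong if compression to
the corner intertwines the two semigroups. Dilations of unital
semigroups are automatically strong, and one or two commuting maps
always have a strong dilation. Shalit and Skeide ask, as the most
prominent problem left open by their memoir, whether some semigroup has
a dilation but no strong dilation.

We show that the answer is yes, in both discrete and continuous time.
This is Theorem \ref{thmmain}. Behind it lie two general existence
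results. Any number of commuting normal completely positive maps of norm
at most $1/5$ on a W$^*$-algebra have a dilation. Every uniformly
continuous $d$-parameter semigroup has a continuous dilation after
sufficient exponential damping. We also exhibit commuting strict
contractions with no dilation of any kind.

The method uses a module resembling Sauvageot's product, as developed by Gaebler
\cite{Gaebler}. The maps are placed in free position, without regard to
the semigroup law, and the dilation is recovered from its moments. Free
position is what makes the constant $1/5$ independent of the number of
maps.
\end{abstract}

\maketitle
\tableofcontents

\chapter*{Preface: Background and Terminology}

The letter $B$ denotes a W$^*$-algebra, and $\N=\{0,1,2,\dots\}$. A
\textbf{module} is a self-dual right Hilbert $B$-module, with inner
product linear in the second variable. A \textbf{correspondence} is a
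module with a normal unital left action of $B$. Direct sums, inductive
limits, interior tensor products $K\odot E$, and tensor products
$H\otimes K$ with a Hilbert space are always completed to self-dual
modules. We need the following standard facts (\cite{Paschke},
\cite{BhatSkeide}).
\begin{itemize}
\item Bounded module maps are adjointable. Those from $K$ to itself form
a W$^*$-algebra $\LL(K)$, and $a\mapsto a\odot\id$ is a normal
*-homomorphism from $\LL(K)$ to $\LL(K\odot E)$.
\item A module map which is defined on an ultraweakly dense submodule
and preserves inner products extends uniquely to an isometry.
\item For every normal completely positive $T:B\to B$ there are a
correspondence $L$ and a vector $f\in L$ with $T(b)=\la f,bf\ra$. Then
$\|f\|^2=\|T\|$. This is the \textbf{GNS construction}.
\end{itemize}
A vector $x\in K$ is identified with the map $b\mapsto xb$. Thus
$x^*y=\la x,y\ra$, the operator $xy^*$ belongs to $\LL(K)$, and
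$x\odot\id$ maps $E$ into $K\odot E$. A \textbf{unit vector} satisfies
$\la x,x\ra=\one$. We put $F^{\odot0}=B$.

The standard basis of $\N^d$ or $\re_+^d$ is $\eps_1,\dots,\eps_d$, and
$|t|$ is the sum of the coordinates of $t$.

\mainmatter

\chapter{Introduction to Weak Dilations}

\section{Completely Positive Families and Semigroups}

Our construction never uses the semigroup law, so we give a name to the
objects obtained by omitting it.

\begin{definition}
Let $S$ be a commutative monoid.
\begin{enumerate}
\item A \textbf{CP-family} over $S$ consists of normal completely
positive maps $T_t:B\to B$, $t\in S$, with $T_0=\id$.
\item It is a \textbf{CP-semigroup} if the $T_t$ are contractions and
$T_sT_t=T_{s+t}$. It is a \textbf{Markov semigroup} if moreover the
$T_t$ are unital.
\item For $S=\re_+^d$, it is \textbf{continuous} if each $t\mapsto
T_t(b)$ is ultraweakly continuous, and \textbf{uniformly continuous} if
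$t\mapsto T_t$ is norm continuous.
\end{enumerate}
\end{definition}

\section{Dilation}

We follow the terminology of \cite{ShalitSkeide}, where the following
objects are also called \emph{weak} dilations.

\begin{definition}
A \textbf{dilation} of a CP-family $T$ is a triple $(\Aa,\theta,p)$.
Here $\Aa$ is a unital C$^*$-algebra, $\theta$ is a semigroup of
*-endomorphisms of $\Aa$ indexed by $S$, and $p$ is a projection with
$p\Aa p=B$, such that
\[
p\,\theta_t(b)\,p=T_t(b),\qquad b\in B,\ t\in S.
\]
The dilation is
\begin{enumerate}
\item \textbf{strong} if $p\,\theta_t(a)\,p=T_t(pap)$ for all $a\in\Aa$
and $t\in S$;
\item \textbf{normal} if $\Aa$ is a W$^*$-algebra and the $\theta_t$ are
normal;
\item \textbf{full} if it is normal and $p$ has central support $\one$;
\item \textbf{continuous} if it is normal, $S=\re_+^d$, and each
$t\mapsto\theta_t(a)$ is ultraweakly continuous.
\end{enumerate}
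\end{definition}

A dilation is strong exactly when $\theta_t(\one-p)p=0$ for all $t$. In
any dilation, $p\,\theta_t(\one-p)p\le p-T_t(p)$, and therefore
\begin{equation}\label{eqndefect}
\|\theta_t(\one-p)p\|^2\le\|p-T_t(p)\|.
\end{equation}
Since $p$ is the unit of $B$, every dilation of a Markov semigroup is
strong.

\begin{remark}
The $\theta_t$ are not required to be unital. At the price of fullness
they can be made so, by passing to $\Aa\oplus\com$ and the maps
$a\oplus z\mapsto\big(\theta_t(a)+z(\one-\theta_t(\one))\big)\oplus z$.
This preserves normality and continuity.
\end{remark}

\section{Survey of Earlier Results}

For one parameter, strong dilations exist in both discrete and
continuous time; see \cite{BhatSkeide} and its references. Sauvageot
\cite{Sauvageot} found a different construction, based on a modified
free product, in which $B$ is embedded unitally rather than as a corner.
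Gaebler \cite{Gaebler} isolated its combinatorial mechanism under the
name of liberation, and proved that it leads to continuous
W$^*$-dilations.

Two commuting maps always have a strong dilation. This is due to Bhat
\cite{Bhat} for $B(H)$ and to Solel \cite{Solel} in general. Shalit
\cite{Shalit} treated strongly commuting Markov semigroups in continuous
time. With three maps the situation changes. Shalit and Solel
\cite{ShalitSolel} found three commuting maps which have no minimal
strong dilation, however much they are scaled down. Shalit and Skeide
\cite{ShalitSkeide} obtained semigroups with no strong dilation at all,
and hence Markov semigroups with no dilation.

These obstructions say nothing about dilations which are not strong.
Such dilations exist, as an example of Bhat discussed in
\cite{ShalitSkeide} shows, but it was not known whether they are ever
needed. The abstract of \cite{ShalitSkeide} asks:
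\begin{quote}
Does there exist a CP-semigroup that admits a dilation, but no strong
dilation?
\end{quote}
The introduction of that memoir also records the lack of an example of a
non-Markov CP-semigroup without any dilation. As far as we know, both
points have remained open. Theorem \ref{thmmain} settles them with a
single family of semigroups. It rests on Theorems \ref{thmliberated} and
\ref{thmcontinuous}, which produce dilations for any number of
parameters under a condition of size alone.

Our construction has parallels in \cite{Sauvageot} and \cite{Gaebler}: the space
$H^+\otimes L^{+\otimes\N}$ on which the Sauvageot product acts, and the
principle of putting completely positive maps in free position so that
their mixed moments can be controlled. We do not use the dilation
theorems of those papers, whose Markov property is precisely what we
must give up. Debts are noted where they arise.

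\chapter{Moment Kernels}

\section{Introduction}

In a strong dilation, the vectors $\theta_t(p)p$ multiply according to
the semigroup law. In a general dilation they need not, and we shall
prescribe them one at a time. This chapter reduces that task to the
positivity of a kernel. Noncommutative monoids will be needed later, so
here $S$ is any monoid, written multiplicatively, with neutral element
$o$.

\section{Actions of Product Systems}

A \textbf{product system} over $S$ is a family of correspondences $E_t$,
with $E_o=B$, together with associative bimodule unitaries identifying
$E_s\odot E_t$ with $E_{st}$. For $s=o$ or $t=o$ these are the canonical
ones. For example, if $F$ is a correspondence and $\deg:S\to\N$ is a
homomorphism, then $E_t=F^{\odot\deg t}$ is a product system.

\begin{definition}
A \textbf{pointed action} of a product system is a triple $(K,V,v)$
consisting of a module $K$, a unit vector $v\in K$, and isometries
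$V_t:K\odot E_t\to K$, such that $V_o$ is the canonical map and
\[
V_t(V_s\odot\id)=V_{st}.
\]
Its \textbf{amplitudes} are the vectors
$\xi_t=(v\odot\id)^*V_t^*v\in E_t$.
\end{definition}

The passage from an action to endomorphisms is that of
\cite{BhatSkeide}.

\begin{proposition}\label{propaction}
Let $S$ be commutative, and let $(K,V,v)$ be a pointed action with
amplitudes $\xi_t$. Put
\[
\Aa=\LL(K),\qquad \theta_t(a)=V_t(a\odot\id)V_t^*,\qquad p=vv^*,
\]
and identify $b\in B$ with $vbv^*$. Then $(\Aa,\theta,p)$ is a full
dilation of the CP-family $T_t(b)=\la\xi_t,b\xi_t\ra$.
\end{proposition}

\begin{proof}
Each $\theta_t$ is a normal *-endomorphism because $V_t$ is an isometry,
and $V_t(V_s\odot\id)=V_{st}$ gives $\theta_t\theta_s=\theta_{st}$. We
have $p\Aa p=vBv^*$. The ideal generated by $p$ contains every $xy^*$,
so it is ultraweakly dense. Finally,
$vbv^*\odot\id=(v\odot\id)\,b\,(v\odot\id)^*$, whence
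$\la v,\theta_t(vbv^*)v\ra=\la\xi_t,b\xi_t\ra$.
\end{proof}

\section{From Moments to Actions}

\begin{definition}
A \textbf{moment kernel} for a product system is a family of bounded
module maps $M(s,t):E_t\to E_s$ such that
\begin{enumerate}
\item $\sum_{s,t}\la x_s,M(s,t)x_t\ra\ge0$ for every finitely supported
family $x_t\in E_t$;
\item $M(t,t)=\id$;
\item $M(sr,tr)=M(s,t)\odot\id_{E_r}$ for all $r,s,t$.
\end{enumerate}
\end{definition}

The next proof is a module version of Sz.-Nagy's construction of a
dilation from a positive definite function.

\begin{proposition}\label{propkernel}
For every moment kernel there is a pointed action with amplitudes
$\xi_t=M(t,o)\one$.
\end{proposition}

\begin{proof}
By (1), the kernel defines a semi-inner product on the algebraic direct
sum of the $E_t$. Let $K$ be the resulting module, and let
$J_t:E_t\to K$ be the canonical maps, so that $J_s^*J_t=M(s,t)$. Define
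\[
V_r(J_tx\odot y)=J_{tr}(x\odot y),\qquad x\in E_t,\ y\in E_r.
\]
By (3),
\[
\la J_{sr}(x\odot y),J_{tr}(x'\odot y')\ra
=\la y,\la x,M(s,t)x'\ra y'\ra
=\la J_sx\odot y,J_tx'\odot y'\ra,
\]
so $V_r$ extends to an isometry. The relation $V_t(V_s\odot\id)=V_{st}$
is associativity. The vector $v=J_o\one$ is a unit vector by (2), and
$V_t(v\odot\id)=J_t$. Hence $\xi_t=J_t^*v=M(t,o)\one$.
\end{proof}

A first supply of kernels comes from diagonal dominance.

\begin{proposition}\label{propsummable}
Let $S$ be a finite product of free monoids, and let $\xi_w\in E_w$ be
any vectors with $\xi_o=\one$ and $\sum_{w\ne o}\|\xi_w\|\le1/2$. Then
the $\xi_w$ are the amplitudes of a pointed action.
\end{proposition}

\begin{proof}
On $\bigoplus_tE_t$ let $\ell_w$ be the operator sending $x\in E_t$ to
$\xi_w\odot x\in E_{wt}$. As $t\mapsto wt$ is injective,
$\|\ell_w\|\le\|\xi_w\|$. Hence
$M=\id+\sum_{w\ne o}(\ell_w+\ell_w^*)$ is positive. Its matrix entries
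are $M(t,t)=\id$ and
\[
M(wt,t)=\xi_w\odot\id=M(t,wt)^*\qquad(w\ne o),
\]
all others being zero. Since $sr=wtr$ if and only if $s=wt$, these
entries form a moment kernel. Apply Proposition \ref{propkernel}.
\end{proof}

\chapter{Algebraic Dilations through Liberation}\label{chapliberation}

\section{Introduction}

Proposition \ref{propsummable} pays separately for each element of the
monoid. Applied to $d$ commuting maps, it requires a bound on their
norms which deteriorates with $d$. We now show that in free position one
pays only once for all elements of a given length.

Fix a set $I$ of any cardinality. Let $S=\N^{(I)}$ and $G=\Z^{(I)}$ be
the free commutative monoid and group on $I$, written additively. Fix
also a CP-family $T$ over $S$, and put
\[
\rho_k=\sup_{|n|=k}\|T_n\|,\qquad k\ge1.
\]

\section{The Sauvageot Product of Modules}

For each $n\in S\setminus\{0\}$ let $(L_n,f_n)$ be a GNS construction for
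$T_n$. Put
\[
L=\bigoplus_{n\ne0}L_n,\qquad F=L^+=B\oplus L,\qquad
E_t=F^{\odot|t|},
\]
and let $\Omega=\one\oplus0\in F$. The vector $\Omega$ is a unit vector
commuting with $B$.

Even when $T_{m+n}=T_mT_n$, the vector $f_{m+n}$ is given a summand of
its own, unrelated to those of $f_m$ and $f_n$. Thus
\begin{equation}\label{eqnliberated}
\la f_n,f_{n'}\ra=0,\qquad n\ne n'.
\end{equation}
This orthogonality is what we call liberation in our setting. It
is more elementary than the notion of that name in
\cite[Chapter 2]{Gaebler}, but it serves the same purpose of disposing
of mixed terms. We use it through the following estimate.

\begin{lemma}\label{lemfree}
Let $u\in G$, and let $\gamma_n\ge0$ be scalars. The sum
$\sum\gamma_nf_nf_{n-u}^*$, taken over those $n$ for which both $n$ and
$n-u$ lie in $S\setminus\{0\}$, converges strongly to an operator of norm
at most $\sup_n\gamma_n\|f_n\|\,\|f_{n-u}\|$, provided this supremum is
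finite.
\end{lemma}

\begin{proof}
By \eqref{eqnliberated}, distinct summands have orthogonal ranges, and
so do their adjoints.
\end{proof}

The maps $x\mapsto\Omega\odot x$ are isometries from $F^{\odot m}$ to
$F^{\odot(m+1)}$. Let $L^{+\odot\N}$ be their inductive limit, and write
$[x]$ for the image of $x\in F^{\odot m}$ in it. Thus
$[\Omega\odot x]=[x]$, and we may compare tensors of different lengths
by padding the shorter one with copies of $\Omega$.

\begin{definition}
The \textbf{Sauvageot product} of $\ell^2(G)$ and $L$ is the module
\[
\Hh=\ell^2(G)\otimes L^{+\odot\N}.
\]
\end{definition}

For $B=\com$ this is the Hilbert space of \cite[Section 3.2]{Gaebler},
with $H^+=\ell^2(G)$.

For $x\in F^{\odot m}$ with $m\ge1$, we abbreviate $(f_n\odot\id)^*x\in
F^{\odot(m-1)}$ to $f_n^*x$. For $m=0$ we put $f_n^*x=0$. The amplitudes
we intend to realize are
\begin{equation}\label{eqnamplitudes}
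\xi_0=\one,\qquad \xi_n=f_n\odot\Omega^{\odot(|n|-1)}\in E_n\quad(n\ne0).
\end{equation}
They satisfy $\la\xi_n,b\xi_n\ra=T_n(b)$.

\section{The Dilation}

\begin{theorem}\label{thmliberated}
Suppose that $\sum_{k\ge1}\rho_k\le1/4$. Then the vectors
\eqref{eqnamplitudes} are the amplitudes of a pointed action of $(E_t)$.
Consequently, $T$ has a full dilation.
\end{theorem}

\begin{proof}
We construct isometries $J_t$ from $E_t$ into a direct sum of copies of
$\Hh$ and show that $M(s,t)=J_s^*J_t$ is a moment kernel. Lengths $k$
with $\rho_k=0$ are omitted throughout; for them $f_n=0$ whenever
$|n|=k$.
\begin{enumerate}
\item For $k\ge1$ put $a_k=(2\rho_k)^{1/2}$, and define
$J_t^{(k)}:E_t\to\Hh$ by
\[
J^{(k)}_tx=a_k\,\delta_t\otimes[x]
+a_k^{-1}\sum_{n\in S,\ |n|=k}\delta_{t-n}\otimes[f_n^*x].
\]
The sum is orthogonal, and it converges by Lemma \ref{lemfree} with
$u=0$.

\item For $u\in G$ with $|u|=0$, let
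\[
R_u=\sum_{k\ge1}a_k^{-2}
\sum_{\substack{n,n'\in S,\ n-n'=u\\ |n|=|n'|=k}}f_nf_{n'}^*\ \in\LL(F).
\]
Lemma \ref{lemfree}, applied to the whole double sum, gives
$\|R_u\|\le1/2$.

\item Let $x\in E_s$ and $y\in E_t$. Expanding
$\la J_s^{(k)}x,J_t^{(k)}y\ra$ produces three kinds of terms.

The first terms of the two vectors contribute $a_k^2\la x,y\ra$ if
$s=t$, and nothing otherwise.

The sum in $J_s^{(k)}x$ meets the first term of $J_t^{(k)}y$ only if
$s-t=n$ for some $n\in S$ with $|n|=k$. In that case $f_n^*x$ has length
$|t|+k-1$, and the contribution is
\[
\la[f_n^*x],[y]\ra=\la f_n^*x,\Omega^{\odot(k-1)}\odot y\ra
=\la x,\xi_n\odot y\ra.
\]
The term with $s$ and $t$ interchanged is treated in the same way.

The two sums meet each other only if $|s|=|t|\ge1$. After summation over
$k$, their contribution is $\la x,(R_{s-t}\odot\id)y\ra$.

\item In particular, $\sum_kJ_t^{(k)*}J_t^{(k)}$ equals
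$\sum_ka_k^2+R_0\odot\id$ if $t\ne0$, and $\sum_ka_k^2$ if $t=0$. Since
$\sum_ka_k^2\le1/2$ and $\|R_0\|\le1/2$, we may define
\[
D_t=\Big(\id-\sum_{k\ge1}J_t^{(k)*}J_t^{(k)}\Big)^{1/2},\qquad
J_t^{(0)}x=\delta_t\otimes[D_tx].
\]
Then $J_t=(J_t^{(k)})_{k\ge0}$ is an isometry, and
$J_s^{(0)*}J_t^{(0)}=0$ for $s\ne t$.

\item Collecting terms, we find
\[
M(s,t)=\begin{cases}
\id & s=t,\\
\xi_{s-t}\odot\id & s-t\in S\setminus\{0\},\\
(\xi_{t-s}\odot\id)^* & t-s\in S\setminus\{0\},\\
R_{s-t}\odot\id & |s|=|t|,\ s\ne t,\\
0 & \text{otherwise.}
\end{cases}
\]
Which case occurs depends only on $s-t$. In the fourth case $s$ and $t$
are both nonzero, so the tensor factor on which $R_{s-t}$ acts is already
present in $E_s$ and $E_t$. Hence $M(s+r,t+r)=M(s,t)\odot\id$ in every
case. Positivity holds because $M(s,t)=J_s^*J_t$.
\end{enumerate}
Thus $M$ is a moment kernel with $M(n,0)\one=\xi_n$. Propositions
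\ref{propkernel} and \ref{propaction} finish the proof.
\end{proof}

\begin{corollary}\label{corfifth}
Let $(\Psi_i)_{i\in I}$ be commuting normal completely positive maps on
$B$ with $\|\Psi_i\|\le1/5$. Then the CP-semigroup
$T_n=\prod_i\Psi_i^{n_i}$ has a full dilation.
\end{corollary}

\begin{proof}
Here $\rho_k\le5^{-k}$, and $\sum_{k\ge1}5^{-k}=1/4$.
\end{proof}

\begin{remark}
The corollary has no counterpart for commuting contractions and
commuting unitary dilations. A scaling factor independent of the number
of operators would give von Neumann's inequality for homogeneous cubic
polynomials up to a universal constant, and Varopoulos \cite{Varopoulos}
showed that there is no such constant. The use of a summability
condition on homogeneous parts is familiar from the operator-theoretic
treatment of Bohr's inequality in \cite{PPS}.
\end{remark}

\begin{proposition}
The constant $1/4$ in Theorem \ref{thmliberated} cannot be increased.
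\end{proposition}

\begin{proof}
Take $B=\com$, $S=\N$, $T_1=\rho\cdot\id$ with $\rho>0$, and $T_n=0$ for
$n\ge2$. Suppose that $(\Aa,\theta,p)$ is a dilation. Put
$u=\rho^{-1/2}\theta_1(p)p$, so that $u^*u=p$ and $u^*p=\rho^{1/2}p$.
Define $x_0=p$ and $x_{n+1}=\theta_n(u)x_n$. By induction,
\[
x_n=\theta_n(p)x_n,\qquad x_n^*x_n=p,\qquad x_{n+1}^*x_n=\rho^{1/2}p.
\]
For $m\ge n+2$ we have $\theta_m(p)\theta_n(p)=\theta_n(\theta_{m-n}(p)p)=0$,
so $x_m^*x_n=0$. Hence the tridiagonal matrices with $1$ on the diagonal
and $\rho^{1/2}$ beside it are positive, in all sizes. This forces
$\rho^{1/2}\le1/2$.
\end{proof}

\chapter{Continuous W$^*$-Dilations}

\section{Introduction: The Problem of Small Times}

The hypothesis of Theorem \ref{thmliberated} has no literal analogue over
$\re_+^d$, since a continuous semigroup tends to the identity at time
zero. Moreover, making the vectors attached to distinct times orthogonal
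would destroy continuity; compare \cite[Section 5.1]{Gaebler}. We
therefore keep the construction discrete and let Poisson clocks decide
when its steps occur.

We use two kinds of clocks. Ticks of the first kind are recorded in the
product system and produce the completely positive part of the
generator. This is the exponentiation of product systems in
\cite{ShalitSkeide}. Ticks of the second kind are averaged at the level
of amplitudes and produce the remaining part. Such averaging is a known
device for dilating operator semigroups; see \cite[Section 5.1]{Dahya}.

\section{Random Words}

Let $\Sigma$ be one of the alphabets $\{\jj\}$ and $\{\jj,\cc\}$. Let $S$
be the product of $d$ copies of the free monoid on $\Sigma$, and let
$\deg s$ be the total number of letters $\jj$ in $s$. For
$\Sigma=\{\jj\}$ this gives $S=\N^d$ and $\deg s=|s|$. Fix a
correspondence $F$, and put $E_s=F^{\odot\deg s}$.

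On each of $d$ copies of $(0,\infty)$, take a Poisson process of
$\jj$-points with rate $\alpha>0$. If $\cc\in\Sigma$, take also a Poisson
process of $\cc$-points with rate $\beta>0$. All these processes are
independent, and $\Pp$ is their joint law. For $t\in\re_+^d$, a point is
said to occur \textbf{before $t$} if it lies in the interval $(0,t_i]$ of
the $i$th line for some $i$.

Let $\tau_t$ delete the points before $t$ and translate the $i$th line by
$-t_i$. Then $\tau_t$ preserves $\Pp$, and $\tau_t\omega$ is independent
of the deleted points. Let $w(t)=w(t,\omega)\in S$ list the marks of the
deleted points on each line, with later points written further to the
left. Almost surely,
\begin{equation}\label{eqncocycle}
w(s+t,\omega)=w(s,\tau_t\omega)\,w(t,\omega).
\end{equation}

\begin{proposition}\label{proppoisson}
Let $(K,V,v)$ be a pointed action of $(E_s)$ with amplitudes $\xi_s$. Put
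\[
\eta_t=\E\big[\xi_{w(t)}\mid\text{the $\jj$-points}\big],\qquad
\widetilde T_t(b)=\E\la\eta_t,b\eta_t\ra.
\]
Then $\widetilde T$ has a continuous full dilation over $\re_+^d$.
\end{proposition}

The $\jj$-points determine $m=\deg w(t)$, so $\eta_t$ is a countable
convex combination of vectors of $F^{\odot m}$, each of norm at most $1$.

\begin{proof}
\
\begin{enumerate}
\item \emph{The product system.} Let $H_{t,m}\subset L^2(\Pp)$ consist of
the functions which depend only on the $\jj$-points before $t$ and vanish
unless there are exactly $m$ of them. Put
\[
\widetilde E_t=\bigoplus_{m\ge0}H_{t,m}\otimes F^{\odot m}.
\]
By independence, the formula
\[
(h\otimes x)\odot(h'\otimes y)\longmapsto(h\circ\tau_t)h'\otimes(x\odot y)
\]
defines a bimodule isometry from $\widetilde E_s\odot\widetilde E_t$ to
$\widetilde E_{s+t}$. It is onto, because the $\jj$-points of $\omega$
before $s+t$ are determined by those of $\omega$ before $t$ and those of
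$\tau_t\omega$ before $s$. Associativity follows from
$\tau_s\tau_t=\tau_{s+t}$.

\item \emph{The action.} Let $\widetilde K=L^2(\Pp)\otimes K$ and
$\widetilde v=1\otimes v$. For $h\in H_{t,m}$ and $y\in F^{\odot m}$,
define
\[
\widetilde V_t\big((g\otimes\kappa)\odot(h\otimes y)\big)
=\sum_{\deg s=m}1_{\{w(t)=s\}}(g\circ\tau_t)h\otimes V_s(\kappa\odot y).
\]
The events $\{w(t)=s\}$ are disjoint, the $V_s$ are isometries, and
$g\circ\tau_t$ is independent of the points before $t$. So the inner
product of two such vectors is
\[
\la g,g'\ra\,\la h,h'\ra\,\la\kappa\odot y,\kappa'\odot y'\ra
\]
when $m=m'$, and is zero otherwise. Hence $\widetilde V_t$ extends to an
isometry. Equation \eqref{eqncocycle} and the relation
$V_{r'}(V_r\odot\id)=V_{rr'}$ give
$\widetilde V_t(\widetilde V_s\odot\id)=\widetilde V_{s+t}$.

\item \emph{The amplitudes.} For $h\otimes y$ as above,
\[
\big\la\widetilde V_t(\widetilde v\odot(h\otimes y)),\widetilde v\big\ra
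=\sum_{\deg s=m}\E\big[1_{\{w(t)=s\}}\overline h\big]\la y,\xi_s\ra
=\la h\otimes y,\eta_t\ra.
\]
So the amplitudes of $(\widetilde K,\widetilde V,\widetilde v)$ are the
$\eta_t$. Proposition \ref{propaction} gives a full dilation
$(\LL(\widetilde K),\theta,p)$ of $\widetilde T$.

\item \emph{Continuity at zero.} Let $N_t$ be the event that there is no
$\jj$-point before $t$. Then
$\Omega_t=e^{\alpha|t|/2}1_{N_t}\otimes\one$ is a unit vector in
$\widetilde E_t$ commuting with $B$. Hence
$Y_t\kappa=\widetilde V_t(\kappa\odot\Omega_t)$ defines an isometry
$Y_t\in\LL(\widetilde K)$, and $\theta_t(a)Y_t=Y_ta$.

As $t\to0$, the probability that some point occurs before $t$ tends to
zero. Also $g\circ\tau_t\to g$ in $L^2(\Pp)$; this is clear for bounded
functions of the numbers of points in finitely many intervals, and such
functions are dense. It follows that $Y_t(g\otimes\kappa)\to
g\otimes\kappa$ in norm, so $Y_t\to\id$ strongly. The identity
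\[
\theta_t(a)-a=\theta_t(a)(\id-Y_t)+(Y_t-\id)a
\]
now shows that $\theta_t(a)\to a$ strongly.

\item \emph{Continuity everywhere.} The preadjoint of each coordinate
semigroup $(\theta_{u\eps_i})_{u\ge0}$ is a contraction semigroup which
is weakly continuous at zero. Such a semigroup is strongly continuous on
$[0,\infty)$ (\cite[Chapter 2, Theorem 1.4]{Pazy}). A product of $d$
strongly continuous contraction semigroups is jointly strongly
continuous. Hence $t\mapsto\theta_t(a)$ is ultraweakly continuous on
$\re_+^d$.\qedhere
\end{enumerate}
\end{proof}

\section{The Continuous Theorem}

We recall the theorem of Christensen and Evans \cite{ChristensenEvans}.
The generator of a norm continuous one-parameter semigroup of normal
completely positive maps on $B$ has the form
$b\mapsto\Psi(b)+c^*b+bc$, where $c\in B$ and $\Psi:B\to B$ is normal and
completely positive.

\begin{theorem}\label{thmcontinuous}
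\
\begin{enumerate}
\item Let $\lambda>0$, and let $\Psi_1,\dots,\Psi_d$ be commuting normal
completely positive maps on $B$ with $\|\Psi_i\|\le\lambda/5$. Then the
CP-semigroup $\exp\sum_it_i(\Psi_i-\lambda)$ has a continuous full
dilation.
\item Let $T$ be any uniformly continuous CP-semigroup over $\re_+^d$,
with generators $b\mapsto\Psi_i(b)+c_i^*b+bc_i$. Then $e^{-\lambda|t|}T_t$
has a continuous full dilation whenever
\[
\lambda>36\Big(\sum_i\|\Psi_i\|^{1/2}\Big)^2+12\sum_i\|c_i\|.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $\Sigma=\{\jj\}$ and $\alpha=\lambda$. Apply Theorem
\ref{thmliberated} to the maps $\prod_i(\Psi_i/\lambda)^{n_i}$, and apply
Proposition \ref{proppoisson} to the resulting action. Here
$\eta_t=\xi_{w(t)}$, so
\[
\widetilde T_t=\sum_{n\in\N^d}\prod_i
e^{-\lambda t_i}\frac{(\lambda t_i)^{n_i}}{n_i!}
\Big(\frac{\Psi_i}{\lambda}\Big)^{n_i}
=\exp\sum_it_i(\Psi_i-\lambda).
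\]

(2) Take $\Sigma=\{\jj,\cc\}$. Choose $\alpha,\beta$ with
\[
\alpha+2\beta=\lambda,\qquad
\alpha^{1/2}>6\sum_i\|\Psi_i\|^{1/2},\qquad \beta>6\sum_i\|c_i\|.
\]
Let $F$ be the direct sum of GNS correspondences for the $\Psi_i$, with
vectors $\zeta_i$. Given $s=(s_1,\dots,s_d)\in S$, replace each letter
$\jj$ of $s_i$ by $\alpha^{-1/2}\zeta_i\in F$, and each letter $\cc$ of
$s_i$ by $\beta^{-1}c_i\in F^{\odot0}$. Let $\xi_s\in E_s$ be the tensor
product of all these vectors, in the order in which the letters occur in
$s_1,s_2,\dots,s_d$. The numbers
$x_i=\alpha^{-1/2}\|\zeta_i\|+\beta^{-1}\|c_i\|$ have sum less than
$1/3$, so
\[
\sum_{s\in S}\|\xi_s\|\le\prod_i(1-x_i)^{-1}
\le\Big(1-\sum_ix_i\Big)^{-1}\le\frac32.
\]
Propositions \ref{propsummable} and \ref{proppoisson} therefore apply,
and it remains to identify $\widetilde T$.

The lines are independent, so
$\eta_t=\eta^{(1)}\odot\dots\odot\eta^{(d)}$, where $\eta^{(i)}$ depends
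only on the $\jj$-points of the $i$th line. Fix $i$ and drop it from the
notation. Let these points be $0<u_1<\dots<u_m\le t$. The numbers of
$\cc$-points in the gaps between them are independent. A gap of length
$u$ contributes the factor
\[
\sum_{l\ge0}e^{-\beta u}\frac{(\beta u)^l}{l!}(\beta^{-1}c)^l
=e^{-\beta u}e^{uc}.
\]
Hence
\[
\eta=e^{-\beta t}\alpha^{-m/2}\;
e^{(t-u_m)c}\zeta\odot e^{(u_m-u_{m-1})c}\zeta\odot\dots\odot
e^{(u_2-u_1)c}\zeta\,e^{u_1c},
\]
which is read as $e^{-\beta t}e^{tc}$ when $m=0$. The configuration
$u_1<\dots<u_m$ has density $\alpha^me^{-\alpha t}$. Writing
$C_u(b)=e^{uc^*}be^{uc}$, we obtain
\[
\E\la\eta,b\eta\ra=e^{-\lambda t}\sum_{m\ge0}\
\int\limits_{0<u_1<\dots<u_m<t}
C_{u_1}\Psi\,C_{u_2-u_1}\Psi\cdots\Psi\,C_{t-u_m}(b)\,du.
\]
The sum is the Dyson series for the semigroup generated by
$b\mapsto\Psi(b)+c^*b+bc$. Composing over the $d$ independent lines gives
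$\widetilde T_t=e^{-\lambda|t|}T_{t_d\eps_d}\cdots T_{t_1\eps_1}
=e^{-\lambda|t|}T_t$.
\end{proof}

Corollary \ref{corunbounded} will show that uniform continuity cannot be
omitted from part (2).

\chapter{Dilations Which Cannot Be Made Strong}

\section{Introduction: A Double Cover of the Cube}

We now need semigroups whose lack of a strong dilation survives scaling.
The principle is that of \cite{ShalitSolel} and \cite{ShalitSkeide}: the
three pairwise commutation relations are inconsistent at the level of
triple products. We use a commutative model, suggested by the
associativity condition for higher rank graphs \cite{KumjianPask}. It
has the advantage of giving an estimate for all dilations at once.

Let $X_0$ consist of fourteen vertices, namely $\bot$, $\top$, and $x_m$
for $m\in\Z/12\Z$. Give each vertex a \textbf{type}
$n(x)\in\{0,1\}^3$ by setting $n(\bot)=000$, $n(\top)=111$, and
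\[
\begin{array}{c|cccccc}
m\bmod6&0&1&2&3&4&5\\\hline
n(x_m)&100&110&010&011&001&101
\end{array}
\]
Draw arrows $\bot\to x_m$ and $x_m\to x_{m\pm1}$ for even $m$, and
$x_m\to\top$ for odd $m$. Each arrow $x\to y$ satisfies
$n(y)-n(x)=\eps_i$ for some $i$, which we call its \textbf{color}. The
arrows are listed in the appendix. Let $A_i$ be the adjacency matrix of
the arrows of color $i$.

Paths of length two lead either from $\bot$ to an odd $x_m$, or from an
even $x_m$ to $\top$. In both cases there are exactly two paths, through
$x_{m-1}$ and $x_{m+1}$, and they use the same two distinct colors in
opposite orders. Therefore
\begin{itemize}
\item $A_iA_j=A_jA_i$ and $A_i^2=0$;
\item a path of length two is determined by its endpoints and its
ordered pair of colors.
\end{itemize}

The row sums of $A_i/2$ are at most $1$. Let $X=X_0\cup\{\dagger\}$, and
extend $A_i/2$ to a stochastic matrix $P_i$ on $X$ by sending the missing
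mass to the absorbing state $\dagger$. The stochastic matrices $P_iP_j$
and $P_jP_i$ agree on $X_0\times X_0$ and both have $\dagger$ as an
absorbing state, so they are equal.

From now on, suppose that the unit of $B$ is the sum of fifteen nonzero
orthogonal projections $q_x$, $x\in X$. Choose normal states $\varphi_x$
with $\varphi_x(q_x)=1$, and define
\[
\Phi_i(b)=\sum_{x,y\in X}P_i(x,y)\,\varphi_y(b)\,q_x,\qquad i=1,2,3.
\]
These are commuting normal unital completely positive maps, and
$\Phi_i(q_y)=\sum_xP_i(x,y)q_x$.

\section{The Obstruction}

\begin{lemma}\label{lemobstruction}
Let $T$ be a CP-semigroup over $\N^3$ such that
$T_{\eps_i}(q_y)=\sum_xQ_i(x,y)q_x$. Suppose that $Q_i(\dagger,y)=0$ for
$y\in X_0$, and that $Q_i$ restricts on $X_0\times X_0$ to
$\mu I+\nu A_i$, where $\mu\ge0$ and $\nu>0$. Let $(\Aa,\theta,p)$ be any
dilation of $T$, and put
\[
\delta=\max_i\|\theta_{\eps_i}(\one-p)p\|.
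\]
Then $\nu^3\le72\,\delta^2$.
\end{lemma}

\begin{proof}
Write $\theta_i$, $\theta_{ij}$, $\theta_{123}$ for $\theta$ at $\eps_i$,
$\eps_i+\eps_j$, $\eps_1+\eps_2+\eps_3$.
\begin{enumerate}
\item The dilation property gives
$q_x\theta_i(q_y)q_x=Q_i(x,y)q_x$. Applying it twice, we get
\begin{align*}
\big|\theta_{ij}(q_z)\theta_i(q_y)q_x\big|^2
&=q_x\theta_i\big(q_y\theta_j(q_z)q_y\big)q_x\\
&=Q_i(x,y)Q_j(y,z)\,q_x
\end{align*}
for all $x,y,z\in X$.

\item Let $x\to y\to z$ be a path with colors $(i,j)$. We claim that
$Q_i(x,y')Q_j(y',z)=0$ for $y'\ne y$. This is clear for $y'=\dagger$. If
$y'\in X_0$ and the product is nonzero, then
$n(z)-n(x)=\eps_i+\eps_j$ forces $x\to y'\to z$ to be a path with colors
$(i,j)$, so that $y'=y$. Now insert
\[
\theta_i(\one)=\theta_i(\one-p)+\sum_{y'}\theta_i(q_{y'})
\]
into $\theta_{ij}(q_z)q_x=\theta_{ij}(q_z)\theta_i(\one)q_x$. By step (1),
only the term $y'=y$ of the sum survives. Hence
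\begin{equation}\label{eqnsquare}
\big\|\theta_{ij}(q_z)q_x-\theta_{ij}(q_z)\theta_i(q_y)q_x\big\|\le\delta.
\end{equation}

\item For each of the twelve middle vertices $y$, put
\[
Z_y=\theta_{123}(q_\top)\,\theta_{n(y)}(q_y)\,q_\bot.
\]
Consider a path $\bot\to y\to z\to\top$ with colors $(i,j,l)$, and put
\[
Z=\theta_{123}(q_\top)\,\theta_{ij}(q_z)\,\theta_i(q_y)\,q_\bot.
\]
Inequality \eqref{eqnsquare} for the path $\bot\to y\to z$ gives
$\|Z_z-Z\|\le\delta$. We also have
\[
Z_y-Z=\theta_i\Big(\theta_{jl}(q_\top)q_y
-\theta_{jl}(q_\top)\theta_j(q_z)q_y\Big)q_\bot,
\]
so \eqref{eqnsquare} for the path $y\to z\to\top$ gives
$\|Z_y-Z\|\le\delta$. Thus $\|Z_{x_m}-Z_{x_{m+1}}\|\le2\delta$ for every
$m$, and
\[
\|Z_{x_0}-Z_{x_6}\|\le12\,\delta.
\]

\item The vertices $x_0$ and $x_6$ both have type $\eps_1$. For
$y,y'\in\{x_0,x_6\}$,
\[
Z_y^*Z_{y'}=q_\bot\theta_1\big(q_y\,T_{\eps_2+\eps_3}(q_\top)\,q_{y'}\big)q_\bot.
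\]
The element $T_{\eps_2+\eps_3}(q_\top)$ is a linear combination of the
$q_x$, and its coefficient at $x_0$ and at $x_6$ is $\nu^2$. So
$Z_y^*Z_{y'}$ is $0$ for $y\ne y'$, and is $\nu^3q_\bot$ for $y=y'$.
Therefore $\|Z_{x_0}-Z_{x_6}\|^2=2\nu^3$.
\end{enumerate}
Comparing the last two steps gives $2\nu^3\le144\,\delta^2$.
\end{proof}

\section{The Main Theorem}

\begin{theorem}\label{thmmain}
Let $B$ be a W$^*$-algebra containing fifteen nonzero orthogonal
projections, such as $\com^{15}$, $M_{15}(\com)$, or any infinite
dimensional W$^*$-algebra. Let $\Phi_1,\Phi_2,\Phi_3$ be the maps
constructed above.
\begin{enumerate}
\item For $0<r\le1$, consider the CP-semigroup over $\N^3$ given by
\[
T_n=r^{|n|}\Phi_1^{n_1}\Phi_2^{n_2}\Phi_3^{n_3}.
\]
It has no strong dilation. It has a full dilation if $r\le1/5$. It has no
dilation at all if $r\ge0.999$.
\item For $\lambda\ge1$, consider the uniformly continuous CP-semigroup
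over $\re_+^3$ given by
\[
T_t=\exp\sum_{i=1}^3t_i(\Phi_i-\lambda).
\]
It has no strong dilation, continuous or otherwise. It has a continuous
full dilation if $\lambda\ge5$. It has no dilation at all if
$\lambda\le1+5\cdot10^{-5}$.
\end{enumerate}
In particular, in both discrete and continuous time there are
CP-semigroups which admit a dilation but no strong dilation.
\end{theorem}

\begin{proof}
After enlarging one of the projections, we may assume that their sum is
the unit. The existence statements are then Corollary \ref{corfifth} and
Theorem \ref{thmcontinuous}(1).

In case (1), Lemma \ref{lemobstruction} applies with $\mu=0$ and
$\nu=r/2$. A strong dilation would have $\delta=0$, which is impossible.
For an arbitrary dilation, \eqref{eqndefect} gives $\delta^2\le1-r$. Hence
$r^3\le576(1-r)$, which is false for $r\ge0.999$.

In case (2), restrict the semigroup and any dilation to $\N^3$. Since
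$\dagger$ is absorbing and $A_i^2=0$, the matrix
$Q_i=e^{-\lambda}e^{P_i}$ restricts on $X_0\times X_0$ to
$e^{-\lambda}(I+A_i/2)$. So the lemma applies with $\nu=e^{-\lambda}/2$,
and again it excludes strong dilations. For an arbitrary dilation,
\eqref{eqndefect} gives $\delta^2\le1-e^{1-\lambda}\le\lambda-1$. If
$\lambda\le1+5\cdot10^{-5}$, then $72\,\delta^2\le0.0036$, whereas
$\nu^3>0.006$.
\end{proof}

\begin{corollary}\label{corunbounded}
There is a continuous Markov semigroup $T$ over $\re_+^3$, acting on
$\ell^\infty$, such that $e^{-\lambda|t|}T_t$ has no dilation for any
$\lambda\ge0$.
\end{corollary}

\begin{proof}
On $\bigoplus_{m\ge1}\com^{15}$, let $T_t$ act on the $m$th summand by
$\exp\big(m\sum_it_i(\Phi_i-1)\big)$. Suppose $(\Aa,\theta,p)$ dilates
$e^{-\lambda|t|}T_t$, and let $p_m\le p$ be the unit of the $m$th summand.
Then $(\Aa,(\theta_{t/m})_t,p_m)$ dilates
$\exp\sum_it_i(\Phi_i-1-\lambda/m)$. For large $m$ this contradicts
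Theorem \ref{thmmain}(2).
\end{proof}

\begin{remark}
In discrete time, three is the least possible number of parameters, by
\cite{Solel}. Shalit and Skeide also study an intermediate class of
\emph{good} dilations, and show that in the von Neumann setting a good
dilation gives rise to a strong one. Hence none of the normal dilations
of the semigroups in Theorem \ref{thmmain} is good. An example of this
kind is likewise listed as missing in the introduction of
\cite{ShalitSkeide}.
\end{remark}

\begin{remark}
Let $r_*$ be the supremum of those $r$ for which every commuting family
of normal completely positive maps of norm at most $r$ has a dilation.
We have shown that $1/5\le r_*\le0.999$. We have not determined $r_*$.
The corresponding constant for strong dilations is $0$.
\end{remark}

\appendix
\chapter{Table of Arrows}

The matrix $A_i$ has the entry $1$ at the eight positions listed for
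color $i$, and $0$ elsewhere.
\[
\begin{array}{c|l|l|l}
\text{color}&\text{from }\bot&\text{middle}&\text{to }\top\\\hline
1&\bot\to x_0,\ \bot\to x_6
&x_2\to x_1,\ x_4\to x_5,\ x_8\to x_7,\ x_{10}\to x_{11}
&x_3\to\top,\ x_9\to\top\\
2&\bot\to x_2,\ \bot\to x_8
&x_0\to x_1,\ x_4\to x_3,\ x_6\to x_7,\ x_{10}\to x_9
&x_5\to\top,\ x_{11}\to\top\\
3&\bot\to x_4,\ \bot\to x_{10}
&x_0\to x_{11},\ x_2\to x_3,\ x_6\to x_5,\ x_8\to x_9
&x_1\to\top,\ x_7\to\top
\end{array}
\]

\backmatter
\begin{thebibliography}{PPS02}

\bibitem[Bha98]{Bhat} B.~V.~R. Bhat, \emph{A generalized intertwining
lifting theorem}, Operator Algebras and Their Applications II, Fields
Inst. Commun., Amer. Math. Soc., 1998.

\bibitem[BS00]{BhatSkeide} B.~V.~R. Bhat and M.~Skeide, \emph{Tensor
product systems of Hilbert modules and dilations of completely positive
semigroups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{3}
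(2000), 519--575.

\bibitem[CE79]{ChristensenEvans} E.~Christensen and D.~E. Evans,
\emph{Cohomology of operator algebras and quantum dynamical semigroups},
J. London Math. Soc. (2) \textbf{20} (1979), 358--368.

\bibitem[Dah26]{Dahya} R.~Dahya, \emph{Generic bi-stochastic semigroups
are flows}, arXiv:2611.34317.

\bibitem[Gae13]{Gaebler} D.~J. Gaebler, \emph{Unital dilations of
completely positive semigroups: from combinatorics to continuity},
arXiv:1309.3550.

\bibitem[KP00]{KumjianPask} A.~Kumjian and D.~Pask, \emph{Higher rank
graph C$^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

\bibitem[Pas73]{Paschke} W.~L. Paschke, \emph{Inner product modules over
B$^*$-algebras}, Trans. Amer. Math. Soc. \textbf{182} (1973), 443--468.

\bibitem[Paz83]{Pazy} A.~Pazy, \emph{Semigroups of linear operators and
applications to partial differential equations}, Springer, 1983.

\bibitem[PPS02]{PPS} V.~I. Paulsen, G.~Popescu, and D.~Singh, \emph{On
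Bohr's inequality}, Proc. London Math. Soc. (3) \textbf{85} (2002),
493--512.

\bibitem[Sau86]{Sauvageot} J.-L. Sauvageot, \emph{Markov quantum
semigroups admit covariant Markov C$^*$-dilations}, Comm. Math. Phys.
\textbf{106} (1986), 91--103.

\bibitem[Sha08]{Shalit} O.~M. Shalit, \emph{E$_0$-dilation of strongly
commuting CP$_0$-semigroups}, J. Funct. Anal. \textbf{255} (2008),
46--89; arXiv:0707.1760.

\bibitem[SS09]{ShalitSolel} O.~M. Shalit and B.~Solel, \emph{Subproduct
systems}, Doc. Math. \textbf{14} (2009), 801--868.

\bibitem[SS23]{ShalitSkeide} O.~M. Shalit and M.~Skeide,
\emph{CP-semigroups and dilations, subproduct systems and superproduct
systems: the multi-parameter case and beyond}, Dissertationes Math.
\textbf{585} (2023); arXiv:2003.05166.

\bibitem[Sol06]{Solel} B.~Solel, \emph{Representations of product systems
over semigroups and dilations of commuting CP maps}, J. Funct. Anal.
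\textbf{235} (2006), 593--618; arXiv:math/0502423.

\bibitem[Var74]{Varopoulos} N.~Th. Varopoulos, \emph{On an inequality of
von Neumann and an application of the metric theory of tensor products to
operators theory}, J. Funct. Anal. \textbf{16} (1974), 83--100.

\end{thebibliography}

\end{document}
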